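\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ue}{\mathfrak{U}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Gc}{\check\Gamma}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trq}{\mathrm{Tr}_q}
\newcommand{\trh}{\mathrm{Tr}_\hbar}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{Res}
\newcommand{\fini}{\hfill$\Box$\medskip}

\begin{document}

\title[Height functions and the trace]{Height functions and the trace
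on the quantized moduli space of flat $SU(2)$ connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface with a finite
non-empty set $P$ of punctures. The algebra of functions on the moduli
space of flat $SU(2)$ connections on $\Sigma_P=\Sigma\setminus P$ has a
non-commutative deformation $F^q$, spanned by colored ribbon graphs.
To a choice of conjugacy classes at the punctures, Roche and Szenes
attached a functional $\trq$ on $F^q$, given by an infinite series.
Their main result \cite[Theorem 6.1]{RS} says that this series
converges for $0<|q|<1$, that it descends to the algebra with fixed
holonomies, and that, for non-special classes, it agrees up to an
exponentially small error with a function which is rational in
$q=e^{\pi i\hbar}$ and $\hbar$, and analytic at $\hbar=0$.

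Their proof writes the terms of the series by means of dynamical
fusion matrices. It uses $q$-hypergeometric formulas to control the
dependence on the highest weight, and the dynamical Weyl group to
obtain the symmetry needed for a residue calculation. Small weights
and the case of several punctures require further arguments.

In this paper we prove the theorem using only the decomposition of
$V_n\otimes V_2$, Schur's Lemma and one contour integral. We evaluate
the trace on systems of disjoint simple closed curves, which span
$F^q$. For such a system the series is a sum over positive
\emph{height functions} on the complementary regions, and each term is
a product of characters divided by a product of $q$-integers. The
convergence and the symmetry $h\mapsto-h$ can then be read off.
Moreover, the sum over \emph{all} height functions is exponentially
small, so the expansion at $q=1$ comes from the finitely many height
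functions which vanish somewhere. The argument treats all weights and
any number of punctures at once, and it gives a closed formula
\eqref{eq:closed} for the expansion.

Several of the ideas are borrowed. The formula of
Proposition~\ref{thm:heights} is, up to sign conventions, the
crossingless case of the shadow formula of Kirillov, Reshetikhin
\cite{KR} and Turaev \cite{Tu}; at $q=1$ it is familiar from
two-dimensional gauge theory \cite{Wi}. The work closest to ours is
that of Frohman and Kania-Bartoszy\'nska \cite{FK}, who established the
shadow formula for the Yang--Mills measure on the skein algebra. With
Bullock \cite{BFK}, they had proved the convergence of this measure on
closed surfaces by estimating tetrahedral coefficients, and had studied
its classical limit. Reduction to disjoint curves is standard in skein
theory, and was applied to asymptotics at roots of unity in
\cite{MN,MS}. The device of symmetrizing a series and summing it by
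residues is taken from \cite[\S1]{RS}. Our contribution is to observe
that on disjoint curves these ideas yield the whole theorem, and to
give a short direct proof of each step. None of the results just
listed is assumed below.

\textsc{Contents of the paper}. The analysis is carried out in
\S\ref{sec:series}. In \S\ref{sec:algebra} we recall the definitions
of $F^q$ and of the cutting functional $H$, and compute $H$ on disjoint
curves. The theorem is stated and proved in \S\ref{sec:trace}, and in
\S\ref{sec:conclusion} we compare the outcome with \cite{RS}. The three
standard facts about quantum $\mathfrak{sl}_2$ which we need are checked
over the relevant ground ring in an Appendix, \S\ref{sec:appendix}.

\section{A series of residues}
\label{sec:series}

\subsection{Notation and preliminaries}

\begin{itemize}
\item We write $g$ for the genus of $\Sigma$ and set $d=2g-2+|P|$. We
  assume that $d\geq1$. This is implicit in \cite{RS}: on a sphere with
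  one or two punctures, the series for $\trq(1)$ diverges.
\item $D$ is the ring of rational functions of $q$ which are regular at
  $q=1$ and on $\{0<|q|<1\}$. It is a principal ideal domain.
\item The $q$-integers $[n]=(q^n-q^{-n})/(q-q^{-1})$, $n\neq0$, are
  units of $D$. For $n\geq1$ and $0<|q|\leq r<1$ we have
  \begin{equation}
    \label{eq:decay}
    \frac1{|[n]|}=|q|^{n-1}\frac{|1-q^2|}{|1-q^{2n}|}
    \leq\frac{2r^{n-1}}{1-r^2}.
  \end{equation}
\item When $q=e^{\pi i\hbar}$, we put
  $[z]=\sin(\pi\hbar z)/\sin(\pi\hbar)$ for all $z\in\C$.
\item A regular conjugacy class of $SU(2)$ has eigenvalues
  $e^{\pm2\pi ix}$ with $0<x<1/2$. The irreducible character of
  \emph{dimension} $n$ takes on it the real value
  $\chi_n(x)=\sin(2\pi nx)/\sin(2\pi x)$. We use this formula for all
  $n\in\Z$.
\end{itemize}

\subsection{The contour integral}

For $0<y<1$ and $a=(a_1,\dots,a_d)\in\Z^d$, define
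\[
K_y(z)=\frac{2\pi i\,e^{2\pi iyz}}{e^{2\pi iz}-1},\qquad
\rho_y(a)=\res_{z=0}\frac{K_y(z)\,dz}{[z+a_1]\cdots[z+a_d]}.
\]
The kernel $K_y$ has a simple pole with residue $1$ at the origin, so
\begin{equation}
  \label{eq:simple}
  \rho_y(a)=\frac1{[a_1]\cdots[a_d]}\quad\text{if no $a_j$ is zero.}
\end{equation}
We write $a+n$ for $(a_1+n,\dots,a_d+n)$.

\begin{prop}
\label{thm:residues}
\begin{enumerate}
\item The residue $\rho_y(a)$ is a rational function of $q$ and
  $\hbar$. As a function of $\hbar$, it is analytic near $0$.
\item There is a constant $C$ such that, for $\hbar=it$ with
  $0<t\leq1$,
  \[
  \Big|\sum_{n\in\Z}e^{2\pi iny}\rho_y(a+n)\Big|
  \leq Ce^{-\pi\min(y,1-y)/t}.
  \]
\end{enumerate}
\end{prop}
\emph{Proof}: (1). Each
$[z+a_j]=(q^{a_j}e^{\pi i\hbar z}-q^{-a_j}e^{-\pi i\hbar z})/(q-q^{-1})$
is a non-zero power series in $z$ over the field $\C(q,\hbar)$, so the
residue lies in this field. The function $[z]$ is holomorphic in
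$(z,\hbar)$ for $|\hbar|<1$, equals $z$ at $\hbar=0$, and does not
vanish if $z\neq0$ and $|\hbar z|<1$. Thus for small $\hbar$ the residue
is given by an integral over the fixed circle $|z|=1/2$, whose
integrand is holomorphic in $\hbar$.

(2). The series converges absolutely by \eqref{eq:decay} and
\eqref{eq:simple}. Put $\Phi(z)=\prod_j[z+a_j]^{-1}$, where now
$[z]=\sinh(\pi tz)/\sinh(\pi t)$. In the strip $|\im z|\leq1/(2t)$ the
function $K_y\Phi$ has poles only at integers. Its residue at $n$ is
the $n$th term of the series, since $K_y(z+n)=e^{2\pi iny}K_y(z)$.

On the segments $\re z=\pm(L+\frac12)$ of the strip, where $L$ is a
positive integer, we have $|K_y|\leq2\pi$, while $\Phi\to0$ uniformly as
$L\to\infty$. Hence the series is $1/(2\pi i)$ times the integral of
$K_y\Phi$ over the two boundary lines. On these lines
\[
|K_y(z)|\leq\frac{2\pi\,e^{-\pi\min(y,1-y)/t}}{1-e^{-\pi}},\qquad
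|[z+a_j]|=\frac{\cosh(\pi t(\re z+a_j))}{\sinh(\pi t)}.
\]
Bounding all but one of the hyperbolic cosines below by $1$, we see that
the integral of $|\Phi|$ over either line is at most
\[
\sinh^d(\pi t)\int_\R\frac{ds}{\cosh(\pi ts)}=\frac{\sinh^d(\pi t)}t.
\]
This is bounded for $0<t\leq1$, because $d\geq1$.\fini

\section{Multicurves and the moduli algebra}
\label{sec:algebra}

\subsection{The algebra and the cutting functional}

We begin with the definitions of \cite[\S5]{RS}. Let $\ue$ be quantum
$\mathfrak{sl}_2$ over $D$, let $V_n$ be its standard module of
\emph{rank} $n$ (cf.\ \S\ref{sec:appendix}), and put $V=V_2$. A
\emph{colored ribbon graph} has oriented edges colored by finite direct
sums of the $V_n$, and vertices colored by intertwiners. The algebra
$F^q$ is spanned by the isotopy classes of such graphs in
$\Sigma_P\times[0,1]$, and its product is stacking. The colors of the
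vertices enter linearly, and the part of a graph lying over a disc may
be replaced by one vertex, colored by the Reshetikhin--Turaev
evaluation \cite{RT} of that part. In particular, a graph lying over a
disc is a scalar, which we call its \emph{value}. A planar circle
colored by $V_n$ has value $[n]$.

Call a graph \emph{flat} if it lies in the surface $\Sigma_P$ and its
intertwiners are defined over $D$. Let $F$ be the $D$-span of the flat
graphs.

\begin{rem}
\label{thm:root}
Any graph can be flattened by turning its crossings into vertices. The
braiding of $V_m$ and $V_n$ is defined over $D$, except for a factor
$q^{1/2}$ when $m$ and $n$ are both even. This root is left implicit
in \cite{RS}, where $F^q$ is treated as equal to $F$. Strictly
speaking, it has to be adjoined to the scalars, and then
$F^q=F+q^{1/2}F$. We work with $F$; everything extends to $F^q$ by
linearity, with the scalar $q^{1/2}=e^{\pi i\hbar/2}$ carried along.
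\end{rem}

Let $\bc^p_n$ be a small counterclockwise circle around $p\in P$,
colored by $V_n$. It can be moved past any graph, so it is central. Two
parallel circles amount to one circle colored by the tensor product,
so Lemma~\ref{thm:rep}~(2) gives
\begin{equation}
  \label{eq:cheb}
  \bc^p_2\bc^p_n=\bc^p_{n-1}+\bc^p_{n+1},\qquad\text{where }
  \bc^p_0=0,\ \bc^p_1=1.
\end{equation}

Fix a graph $\Gc\subset\Sigma$ with vertex set $P$ whose faces are open
discs. The strands of a ribbon graph which cross an edge of $\Gc$ carry
a tensor product $W$ of modules. To \emph{cut} along this edge is to
insert the equivariant projection of $W$ onto its invariants. This
projection has the form $\sum_i\psi^i\psi_i$, with $\psi^i\in\Hom(D,W)$
and $\psi_i\in\Hom(W,D)$. Thus cutting $\fb$ along every edge leaves a
combination of graphs lying over the faces, and $H(\fb)$ is defined to
be its value. The projection commutes with all intertwiners, so
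vertices, crossings and turning points can be moved across the edges
of $\Gc$. Hence $H$ is a well-defined linear functional.

\subsection{Multicurves}

\begin{deff}
A \emph{multicurve} $\gamma$ is a finite, possibly empty, union of
disjoint, oriented, non-contractible simple closed curves in
$\Sigma_P$, all colored by $V$. Its \emph{regions} are the components
of $\Sigma_P\setminus\gamma$. A \emph{height function} $h$ assigns an
integer to each region, in such a way that the values on the two sides
of every curve differ by exactly $1$. We write $h(p)$ for the value on
the region surrounding $p\in P$.
\end{deff}

Let $d_R$ be minus the Euler characteristic of the region $R$. The
regions are non-compact, and none of them is a disc, so
\begin{equation}
  \label{eq:euler}
  d_R\geq0,\qquad\sum_Rd_R=d.
\end{equation}

\begin{lemma}
\label{thm:span}
The multicurves span $F$ over $D$.
\end{lemma}
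\emph{Proof}: Take a flat graph, and put an identity vertex on every
component which has no vertex. By additivity, we may assume that each
edge is colored by some $V_n$. By Lemma~\ref{thm:rep}~(2), $V_n$ is a
direct summand of $V^{\otimes(n-1)}$. So we can replace the edge by
$n-1$ parallel edges colored by $V$, absorbing the inclusion and the
projection into the vertices at its ends. Using $V^*\cong V$ and
Lemma~\ref{thm:rep}~(3), expand each vertex into non-crossing matchings.
We obtain a $D$-linear combination of unions of disjoint circles with
bivalent vertices. The vertices on a circle merge into one endomorphism
of $V$, which is a scalar. Finally, remove the contractible circles,
innermost first, at the cost of a factor $[2]$ each.\fini

\subsection{Cutting a multicurve}

For positive integers $m,n$ with $|m-n|=1$, Lemma~\ref{thm:rep}~(2)
allows us to fix intertwiners
\[
\alpha_{mn}:V_n\to V_m\otimes V,\qquad
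\beta_{mn}:V_m\otimes V\to V_n,\qquad
\beta_{mn}\alpha_{mn}=[n]^{-1}\id.
\]
A \emph{wheel} is a clockwise circle in the plane, the \emph{rim},
together with disjoint oriented chords inside it, colored by $V$. The
ends of the chords divide the rim into arcs. Each arc has a label
$n\geq1$ and is colored by $V_n$, and adjacent labels differ by $1$. The
tail of a chord is colored by $\alpha_{mn}$ and its head by
$\beta_{mn}$, where at either end $m$ denotes the label to the left of
the chord and $n$ the label to its right. The chords divide the disc
into \emph{cells}, and we write $k(c)$ for the number of chords
bordering a cell $c$.

\begin{lemma}
\label{thm:wheel}
A wheel has value $0$ unless, for each cell $c$, all the arcs bordering
$c$ have the same label $n_c$. In that case its value is
$\prod_c[n_c]^{1-k(c)}$.
\end{lemma}
\emph{Proof}: With no chords the value is $[n]$. With one chord it is
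the quantum trace of $\beta_{mn}\alpha_{mn}$, which is $1$. If there are
more chords, choose a cell bounded by one chord and one arc. Its
boundary is an intertwiner $V_n\to V_{n'}$ between the two neighboring
arcs. By Schur's Lemma it vanishes unless $n=n'$, and is then a scalar.
Closing it up gives a wheel with one chord, so the scalar is
$[n]^{-1}$. Thus we can erase the chord and the cell at the cost of a
factor $[n]^{-1}$. This lowers $k$ by $1$ for the adjacent cell, and the
statement follows by induction.\fini

\begin{prop}
\label{thm:heights}
For a multicurve $\gamma$ and positive integers $(n_p)_{p\in P}$,
\[
H\Big(\gamma\prod_{p\in P}\bc^p_{n_p}\Big)=\sum_h\prod_R[h(R)]^{-d_R},
\]
where $h$ runs over the positive height functions with $h(p)=n_p$ for
all $p$.
\end{prop}
\emph{Proof}: Make $\gamma$ transverse to $\Gc$. Every component of
$\gamma$ meets $\Gc$, since it is not contractible. Thus $\Gc$ divides
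$\gamma$ into chords, while $\gamma$ divides the faces of $\Gc$ into
cells and the edges of $\Gc$ into \emph{segments}. Let $k(s)$ be the
number of ends of the segment $s$ which lie on $\gamma$.

Consider an edge from $p$ to $p'$ which meets $\gamma$ in $l$ points.
The strands crossing it carry
$W\cong V_{n_p}\otimes V^{\otimes l}\otimes V_{n_{p'}}^*$. A \emph{path}
$\mu$ is a labeling of the consecutive segments of this edge by positive
integers $m_s$, which starts with $n_p$, ends with $n_{p'}$ and moves by
steps $\pm1$. By Lemma~\ref{thm:rep}~(2), the number of paths is the
rank of the invariants of $W$. Each path defines two combs
$\psi^\mu\in\Hom(D,W)$ and $\psi_\mu\in\Hom(W,D)$, one on either side of
the edge: each is a piece of rim labeled by $\mu$, with the strands of
$\gamma$ attached as in a wheel (Figure~\ref{fig:combs}).

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,>=stealth]
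\draw[dashed] (0,0)--(4,0);
\fill (0,0) circle (1.5pt) node[left]{$p$};
\fill (4,0) circle (1.5pt) node[right]{$p'$};
\draw[very thick,->] (0.5,-1.2) node[below]{$n_p$} -- (0.5,1.2);
\draw[very thick,->] (3.5,1.2) -- (3.5,-1.2) node[below]{$n_{p'}$};
\draw (1.5,-1.2) node[below]{$\gamma$} -- (1.5,1.2);
\draw (2.5,-1.2) node[below]{$\gamma$} -- (2.5,1.2);
\node at (5.7,0) {$\longrightarrow$};
\draw[very thick,rounded corners,->] (10,1.2)--(10,0.35)--(7,0.35)--(7,1.2);
\draw[very thick,rounded corners,->] (7,-1.2)--(7,-0.35)--(10,-0.35)--(10,-1.2);
\draw (8,0.35)--(8,1.2) (9,0.35)--(9,1.2);
\draw (8,-0.35)--(8,-1.2) (9,-0.35)--(9,-1.2);
\node at (7.5,0) {$n_p$};
\node at (8.5,0) {$m$};
\node at (9.5,0) {$n_{p'}$};
\node at (10.6,0.8) {$\psi^\mu$};
\node at (10.6,-0.8) {$\psi_\mu$};
\end{tikzpicture}
\caption{The two combs of the path $\mu=(n_p,m,n_{p'})$.}
\label{fig:combs}
\end{figure}

The composition $\psi_\nu\psi^\mu$ is a wheel with $l$ parallel chords
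and one cell for each segment. By Lemma~\ref{thm:wheel} it equals
$\delta_{\mu\nu}\prod_s[m_s]^{1-k(s)}$. So the combs are dual bases up to
these units, and the projection onto the invariants is
\[
\sum_\mu\prod_s[m_s]^{k(s)-1}\,\psi^\mu\psi_\mu.
\]

Now cut along all the edges. In each face, the combs along the sides
and the pieces of the circles $\bc^p_{n_p}$ at the corners join into the
rim of a single wheel. By Lemma~\ref{thm:wheel}, a choice of paths
contributes only if the labels agree around every cell, that is, only
if they are constant on every region. Such choices are exactly the
height functions $h$ in the statement. The term of $h$ is the product,
over the regions $R$, of $[h(R)]$ raised to the power
\[
\sum_{c\subset R}(1-k(c))+\sum_{s\subset R}(k(s)-1).
\]
Chords and ends of segments alternate along each side of each
component of $\gamma$, so $\sum_{c\subset R}k(c)=\sum_{s\subset R}k(s)$.
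What is left is the number of cells of $R$ minus the number of its
segments. This equals $-d_R$, because $R$ retracts onto a graph with one
vertex in each cell and one edge across each segment.\fini

\section{The trace}
\label{sec:trace}

Fix regular conjugacy classes at the punctures, with parameters
$0<x_p<1/2$. For $\epsilon\in\{\pm1\}^P$ write
$\epsilon\cdot x=\sum_p\epsilon_px_p$. The classes are
\emph{non-special} if none of the numbers $\epsilon\cdot x$ is an
integer. The functional of Roche and Szenes is
\begin{equation}
  \label{eq:trq}
  \trq(\fb)=\sum_{(n_p)\in\Z_{>0}^P}
  H\Big(\fb\prod_{p\in P}\bc^p_{n_p}\Big)\prod_{p\in P}\chi_{n_p}(x_p).
\end{equation}

\begin{thm}[{\cite[Theorem 6.1]{RS}}]
\label{thm:main}
Let $\fb\in F$ (cf.\ Remark~\ref{thm:root}).
\begin{enumerate}
\item The series \eqref{eq:trq} converges absolutely and uniformly on
  compact subsets of $\{0<|q|<1\}$, and so its sum is holomorphic there.
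\item For all $p\in P$ and $n\geq1$ we have
  $\trq(\fb\bc^p_n)=\chi_n(x_p)\trq(\fb)$. Hence $\trq$ descends to the
  quotient of $F^q$ by the relations $\bc^p_n=\chi_n(x_p)$.
\item If the classes are non-special, then there are constants
  $C,\tau>0$ and a rational function $\trh(\fb)$ of $q=e^{\pi i\hbar}$
  and $\hbar$, analytic near $\hbar=0$, such that
  \[
  |\trq(\fb)-\trh(\fb)|<Ce^{-\tau/|\hbar|}
  \]
  for all sufficiently small $\hbar\in i\R^+$.
\end{enumerate}
\end{thm}
\begin{rem}
The proof gives
$\tau=\pi\min_\epsilon\mathrm{dist}(\epsilon\cdot x,\Z)$, independently
of $\fb$.
\end{rem}

\emph{Proof of }(2), \emph{assuming }(1): The numbers
$\chi_n=\chi_n(x_p)$ satisfy the recursion \eqref{eq:cheb}, so by
induction it is enough to treat $\bc^p_2$. Fix the indices at the other
punctures, and let $u_n$ be the value of $H$ in \eqref{eq:trq} for
$n_p=n$. As $u_0=\chi_0=0$, we have
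\[
\sum_{n\geq1}(u_{n-1}+u_{n+1})\chi_n
=\sum_{n\geq1}u_n(\chi_{n+1}+\chi_{n-1})=\chi_2\sum_{n\geq1}u_n\chi_n.
\]
Multiplying by the other characters and summing over the other indices
gives the identity. Since the $\bc^p_n$ are central, the ideal of the
relations is spanned by the elements $\fb(\bc^p_n-\chi_n(x_p))$, on which
$\trq$ vanishes.\fini

The functions in $D$ are rational, and are regular at $q=1$ and on the
punctured disc. By Lemma~\ref{thm:span}, it is therefore enough to prove
(1) and (3) for a multicurve $\gamma$.

\medskip
\emph{Proof of }(1): By Proposition~\ref{thm:heights}, the series
\eqref{eq:trq} is obtained by grouping the terms of
\begin{equation}
  \label{eq:sum}
  \trq(\gamma)=\sum_{h>0}w(h),\qquad
  w(h)=\frac{\prod_p\chi_{h(p)}(x_p)}{\prod_R[h(R)]^{d_R}}.
\end{equation}
As $\Sigma_P$ is connected, there are only finitely many height functions
up to the addition of a constant. Thus the positive ones are the
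functions $h_0+n$, where $n\geq1$ and $h_0$ runs over the finite set of
height functions with minimum $0$. The characters are bounded by
$1/\sin(2\pi x_p)$. So \eqref{eq:decay} and \eqref{eq:euler} give
$w(h_0+n)=O(r^{dn})$, uniformly for $0<|q|\leq r<1$.\fini

\emph{Proof of }(3): The formula for $w(h)$ makes sense for every height
function without zeros. Such a function is either positive or negative,
since its steps are $\pm1$. Both $[n]$ and $\chi_n$ are odd in $n$, and
$d+|P|$ is even, so $w(-h)=w(h)$. Hence
\begin{equation}
  \label{eq:double}
  2\,\trq(\gamma)=\sum_{h\text{ without zeros}}w(h).
\end{equation}
Extend $w$ to all height functions by setting
\begin{equation}
  \label{eq:weight}
  w(h)=\sum_{\epsilon\in\{\pm1\}^P}
  \Bigg(\prod_{p\in P}
  \frac{\epsilon_p\,e^{2\pi i\epsilon_ph(p)x_p}}{2i\sin(2\pi x_p)}\Bigg)
  \res_{z=0}\frac{K_{\{\epsilon\cdot x\}}(z)\,dz}{\prod_R[z+h(R)]^{d_R}}.
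\end{equation}
Here the fractional part $y=\{\epsilon\cdot x\}$ lies strictly between
$0$ and $1$, because the classes are non-special. By \eqref{eq:euler},
the residue is $\rho_y(a)$, where $a\in\Z^d$ lists each $h(R)$ exactly
$d_R$ times. In particular, by \eqref{eq:simple}, the two definitions of
$w(h)$ agree when $h$ has no zeros.

Replacing $h$ by $h+n$ multiplies the bracket in \eqref{eq:weight} by
$e^{2\pi iny}$ and turns $\rho_y(a)$ into $\rho_y(a+n)$. So
Proposition~\ref{thm:residues}~(2) gives
$\sum_{n\in\Z}w(h+n)=O(e^{-\tau/|\hbar|})$. There are finitely many
height functions up to constants, and therefore
\[
\sum_{\text{all }h}w(h)=O(e^{-\tau/|\hbar|}).
\]
Comparing this with \eqref{eq:double}, we obtain the required estimate
with
\begin{equation}
  \label{eq:closed}
  \trh(\gamma)=-\frac12\sum_{h\text{ with a zero}}w(h).
\end{equation}
This sum is finite. By Proposition~\ref{thm:residues}~(1), it is rational
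in $q$ and $\hbar$ and analytic near $\hbar=0$.\fini

\section{Conclusion}
\label{sec:conclusion}

The proof in \cite{RS} rests on two properties of the terms of
\eqref{eq:trq}: for large weights they are rational in $q^n$, with a
bound on the degree, and these rational functions are symmetric under
the Weyl group. For a multicurve, the first property is visible in
\eqref{eq:sum}, which holds for all weights, and the second is the
identity $[-n]=-[n]$.

For the empty multicurve only $h=0$ occurs in \eqref{eq:closed}, and the
substitution $u=2\pi iz$ gives
\[
\trh(1)=\frac{(q-q^{-1})^d}{2\prod_p2i\sin(2\pi x_p)}
\sum_\epsilon\Big(\prod_p\epsilon_p\Big)\res_{u=0}
\frac{e^{\{\epsilon\cdot x\}u}\,du}
{(1-e^u)(e^{\hbar u/2}-e^{-\hbar u/2})^d}.
\]
This is the sum of residues which is compared with Verlinde's formula
in \cite[\S1]{RS}.

The cyclicity of $H$, and hence of $\trq$, is a separate statement
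(cf.\ \cite[\S5.3]{RS}, \cite[\S3]{BFK}). It is not part of
Theorem~\ref{thm:main}, and we have not used it. Like the theorem
itself, our argument concerns only $SU(2)$; the restriction is
essential in Lemma~\ref{thm:span}.

\section{Appendix}
\label{sec:appendix}

The algebra $\ue$ is the $D$-subalgebra of $U_q(\mathfrak{sl}_2)$
generated by $e$, $f$ and $K^{\pm1}$, with the coproduct
\[
\Delta e=e\otimes1+K^{-1}\otimes e,\qquad
\Delta f=f\otimes K+1\otimes f,\qquad\Delta K=K\otimes K.
\]
The module $V_n$ is free over $D$ with basis $v_0,\dots,v_{n-1}$, and
\[
Kv_j=q^{n-1-2j}v_j,\qquad ev_j=[n-j]v_{j-1},\qquad fv_j=[j+1]v_{j+1},
\]
where $v_{-1}=v_n=0$. We put $V_0=0$. The vector
$\omega=v_0\otimes v_1-q^{-1}v_1\otimes v_0\in V\otimes V$ is invariant.
A non-crossing matching of $l$ points on a line defines an invariant of
$V^{\otimes l}$, with one copy of $\omega$ for each pair.

The following facts are well known over a field. The third goes back to
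Rumer, Teller and Weyl (cf.\ \cite[\S2]{Ku}).

\begin{lemma}
\label{thm:rep}
Over the ring $D$:
\begin{enumerate}
\item (Schur's Lemma) $\Hom(V_m,V_n)$ is $D\cdot\id$ if $m=n$, and $0$
  otherwise.
\item $V^*\cong V$, and $V_n\otimes V\cong V_{n-1}\oplus V_{n+1}$ for
  $n\geq1$.
\item The non-crossing matchings span the invariants of $V^{\otimes l}$.
\end{enumerate}
\end{lemma}
\emph{Proof}: Over $\C(q)$, statements (1) and (2) are the usual Schur
Lemma and Clebsch--Gordan rule (cf.\ \cite[\S10.1]{CP},
\cite[\S VII.7]{K}). Statement (1) over $D$ follows at once.

(2). Rescale each non-zero embedding $V_{n\pm1}\to V_n\otimes V$ so that
its matrix entries lie in $D$ and have no common factor. Specialize $q$
to $1$ or to a point of the punctured disc. No $[j]$ with $j\geq1$
vanishes there, so we obtain non-zero maps from non-isomorphic
irreducible modules, and their sum is injective. Thus the determinant
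of $V_{n-1}\oplus V_{n+1}\to V_n\otimes V$ vanishes at none of these
points, and is a unit of $D$. The same argument applies to $V\to V^*$.

(3). Index the basis of $V^{\otimes l}$ by words in $0$ and $1$. The
lexicographically first word in the invariant of a matching has $0$ at
the left end and $1$ at the right end of each pair. It occurs with
coefficient $1$, and it determines the matching. So the matchings form a
basis of a direct summand $M$ of the $D$-module $V^{\otimes l}$. Reading
$0$ as a step up and $1$ as a step down identifies the matchings with the
paths of length $l$ from $1$ to $1$ in the positive integers. By (2),
their number is the rank of the module $I\supset M$ of invariants. Thus
$I/M$ is a torsion submodule of the free module $V^{\otimes l}/M$, and
$I=M$.\fini

\begin{thebibliography}{99}

\bibitem{BFK} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, \emph{The
  Yang--Mills measure in the Kauffman bracket skein module}, Comment.
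  Math. Helv. \textbf{78} (2003), 1--17. arXiv:math/0005218.

\bibitem{CP} V. Chari, A. Pressley, A Guide to Quantum Groups, Cambridge
  University Press (1994).

\bibitem{FK} C. Frohman, J. Kania-Bartoszy\'nska, \emph{Shadow world
  evaluation of the Yang--Mills measure}, Algebr. Geom. Topol.
  \textbf{4} (2004), 311--332.

\bibitem{K} C. Kassel, Quantum Groups, Springer-Verlag (1995).

\bibitem{KR} A. N. Kirillov, N. Yu. Reshetikhin, \emph{Representations
  of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants
  of links}, Infinite-dimensional Lie algebras and groups, World
  Scientific (1989), 285--339.

\bibitem{Ku} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm.
  Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{MN} J. March\'e, M. Narimannejad, \emph{Some asymptotics of
  TQFT via skein theory}, arXiv:math/0604533.

\bibitem{MS} J. March\'e, R. Santharoubane, \emph{Asymptotics of quantum
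  representations of surface groups}, arXiv:1607.00664.

\bibitem{RT} N. Reshetikhin, V. Turaev, \emph{Ribbon graphs and their
  invariants derived from quantum groups}, Comm. Math. Phys.
  \textbf{127} (1990), 1--26.

\bibitem{RS} Ph. Roche, A. Szenes, \emph{Trace functionals on
  non-commutative deformations of moduli spaces of flat connections},
  arXiv:math/0008149 (2000).

\bibitem{Tu} V. Turaev, \emph{Shadow links and face models of
  statistical mechanics}, J. Differential Geom. \textbf{36} (1992),
  35--74.

\bibitem{Wi} E. Witten, \emph{On quantum gauge theories in two
  dimensions}, Comm. Math. Phys. \textbf{141} (1991), 153--209.

\end{thebibliography}

\end{document}
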